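\documentclass[12pt,leqno]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\II{\mathbb I}
\def\F{\mathscr F}\def\T{\mathscr T}\def\En{\mathscr E}
\def\d{\mathrm d}\def\e{\mathrm e}\def\nn{\nabla}\def\pp{\partial}
\def\<{\langle}\def\>{\rangle}
\def\Ric{\mathrm{Ric}}\def\Hess{\mathrm{Hess}}

\title{\bf A Direct Proof of the Pointwise Characterizations of Curvature and Second Fundamental Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L=\Delta+Z$ on a complete Riemannian manifold, with or without boundary. A theorem of Wang and Wu describes pointwise bounds on the Bakry--\'Emery curvature and the second fundamental form by inequalities on path space. We give a simpler proof, based on It\^o's formula and Bochner's identity, which needs neither damped parallel transport nor the asymptotic formulas for the two tensors. Two flat examples show that the original statement must be corrected: the curvature has to be measured in operator norm, and parallel transport has to lose its normal component at the boundary. For a gradient drift and empty boundary nothing changes. We also determine exactly when the uncorrected inequalities hold.
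\end{abstract}

\section{Introduction}

Let $M$ be a connected complete Riemannian manifold of dimension $d$, whose boundary $\pp M$ may be empty. Let $N$ be the inward unit normal, and let $L=\Delta+Z$ with $Z$ a $C^1$ vector field. We regard the Bakry--\'Emery curvature and the second fundamental form as the linear maps of $T_xM$ and $T_x\pp M$ given by
$$\<\Ric_Zv,w\>=\Ric(v,w)-\<\nn_wZ,v\>,\qquad \<\II v,w\>=-\<\nn_vN,w\>,$$
and we write $\|\cdot\|$ for the operator norm.

Lower bounds on these tensors are detected by inequalities for the semigroup of $L$, see \cite{W2}. Naber \cite{N} found that two-sided curvature bounds are detected by inequalities on path space, and Haslhofer and Naber \cite{HN} shortened his proof by means of a Bochner formula for martingales. Wang and Wu \cite[Theorem 1.1]{WW} stated a version with variable bounds, general drift and boundary. Variants with asymmetric bounds appear in \cite{CT,Wu}.

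Our aim is a simpler proof of the Wang--Wu theorem. \emph{As printed in \cite{WW}, however, that theorem is false}: the curvature bounds do not imply the inequalities if $\pp M\ne\emptyset$, and need not imply them if $\nn Z$ is not symmetric. We therefore prove it with two corrections, both void when $\pp M=\emptyset$ and $Z$ is a gradient. We then show precisely what remains true without them.

Let $X_t$ be the reflecting $L$-diffusion started at $x$, assumed non-explosive. Its horizontal lift $U_t:\R^d\to T_{X_t}M$ and its boundary local time $l_t$ satisfy
$$\d X_t=\sqrt2\,U_t\circ\d W_t+Z(X_t)\,\d t+N(X_t)\,\d l_t,$$
where $W$ is a Brownian motion in $\R^d$ with completed filtration $(\F_t)$. Write $\E_t=\E(\,\cdot\,|\F_t)$ and $P_tf(x)=\E f(X_t)$. The dependence on $x$ is suppressed.

Put $\T=\{t:X_t\in\pp M\}$. For $t\in\T$, let $\pi_t$ be the orthogonal projection of $\R^d$ onto $U_t^{-1}T_{X_t}\pp M$. Given $s\le t$, take the least point of $\T\cap[s,t]$ in each interval $[k2^{-n},(k+1)2^{-n})$ that meets this set. Call these points $r_1<\dots<r_j$, and define
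$$\Pi^n_{s,t}=\pi_{r_1}\cdots\pi_{r_j},\qquad \Pi_{s,t}=\lim_{n\to\infty}\Pi^n_{s,t}.$$
The limit exists by Lemma \ref{L}. Thus $U_s\Pi_{s,t}U_t^{-1}$ is parallel transport with the normal component erased at each visit to the boundary. An empty product is $I$, so $\Pi\equiv I$ when $\pp M=\emptyset$.

Let $\F C_T^\infty$ be the class of functions $F=f(X_{t_1},\dots,X_{t_m})$ with $0<t_1<\dots<t_m\le T$ and $f\in C_0^\infty(M^m)$. For such $F$ set
\begin{equation}\label{D}
\dot D_sF=\sum_{t_i>s}\Pi_{s,t_i}\xi_i,\qquad \xi_i=U_{t_i}^{-1}\nn_if(X_{t_1},\dots,X_{t_m}).
\end{equation}
For continuous $K\ge0$ on $M$ and $\sigma\ge0$ on $\pp M$, let
$$A_t=\int_0^t\{K(X_s)\,\d s+\sigma(X_s)\,\d l_s\},\qquad \mu(\d s)=\e^{A_s}\,\d A_s,$$
so that $1+\mu([0,T])=\e^{A_T}$, and let
$$\En_{t,T}(F,F)=\E\bigg[\big(1+\mu([t,T])\big)\Big(|\dot D_tF|^2+\int_t^T|\dot D_sF|^2\mu(\d s)\Big)\bigg].$$
Finally, for $f\in C_0^\infty(M)$ write $Y_T=U_0\Pi_{0,T}U_T^{-1}\nn f(X_T)\in T_xM$.

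\begin{thm}\label{T}
Suppose that for each starting point there are $\varepsilon,T_0>0$ with
\begin{equation}\label{DE}\E\,\e^{(2+\varepsilon)A_{T_0}}<\infty.\end{equation}
Let $p,q\in[1,2]$. The following are equivalent, where $(2)$--$(5)$ are meant for all $x\in M$, $T>0$, $f\in C_0^\infty(M)$ and $F\in\F C_T^\infty$.
\begin{enumerate}
\item[$(1)$] $\|\Ric_Z\|\le K$ on $M$ and $\|\II\|\le\sigma$ on $\pp M$.
\item[$(2)$] $|\nn P_Tf|^p(x)\le\E\big[\e^{pA_T}|\nn f|^p(X_T)\big]$, and
$$\Big|\nn f-\frac12\nn P_Tf\Big|^q(x)\le\E\bigg[\e^{(q-1)A_T}\Big(\Big|\nn f(x)-\frac12Y_T\Big|^q+\frac{\e^{A_T}-1}{2^q}|\nn f|^q(X_T)\Big)\bigg].$$
\item[$(3)$] $\displaystyle|\nn_x\E F|^q\le\E\bigg[\e^{(q-1)A_T}\Big(|\dot D_0F|^q+\int_0^T|\dot D_sF|^q\mu(\d s)\Big)\bigg].$
\item[$(4)$] For $0\le r<t\le T$,
$$\E\big[\E_tF^2\log\E_tF^2\big]-\E\big[\E_rF^2\log\E_rF^2\big]\le4\int_r^t\En_{s,T}(F,F)\,\d s.$$
\item[$(5)$] For $0\le t\le T$, $\ \displaystyle\E\big[(\E_tF)^2\big]-(\E F)^2\le2\int_0^t\En_{s,T}(F,F)\,\d s.$
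\end{enumerate}
\end{thm}

\paragraph{Remark 1.1.} (i) The statement in \cite{WW} has $I$ in place of $\Pi$, and $\sup_{|v|=1}|\<\Ric_Zv,v\>|$ in place of $\|\Ric_Z\|$. In both examples below its condition (1) holds with $K=\sigma=0$, while the second inequality in its condition (2) fails.

\emph{The projections are needed.} Take the flat cylinder $M=[0,\pi]\times S^1$ with $Z=0$. Let $y$ be the first coordinate, let $f=-\cos y$, and start at $y=\pi/2$. Since $P_Tf=\e^{-T}f$, the inequality without $\Pi$ reads
$$\big(1-\tfrac12\e^{-T}\big)^q\le\E\big(1-\tfrac12\sin y(X_T)\big)^q.$$
As $T\to\infty$, the left side tends to $1$ and the right side to $\frac1\pi\int_0^\pi(1-\frac12\sin y)^q\d y<1$. The gap in \cite[Section 2]{WW} is that the equation used there for Hsu's multiplicative functional keeps only the projection at the final time.

\emph{The operator norm is needed.} Take $M=\R^2$ and $Z(y)=Jy$, where $J$ is rotation by a right angle. Then $\<\Ric_Zv,v\>\equiv0$. For $f=\<v,\cdot\>$ with $|v|=1$, which is reached by cutoffs, we have $\nn P_Tf=\e^{-TJ}v$. At $T=\pi$ the inequality would give $\frac32\le\frac12$.

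\smallskip
(ii) The proof in \cite{WW} quotes from \cite{W2} the damped multiplicative functional, the derivative and Clark--Ocone formulas built on it, and four asymptotic formulas. It then treats lower and upper bounds separately, for each tensor, and starting from each of (2) and (5). We use none of these results. A backward Gronwall argument gives one estimate, \eqref{key}, which contains (2)--(5). Conversely, each of (2)--(5) gives one inequality with a free vector, \eqref{free}, and a single expansion of it yields both signs for both tensors. Step (b) below is needed only for non-compact $M$, and the construction of $\Pi$ only when there is a boundary.

\smallskip
(iii) Several ingredients are borrowed. Two-point test functions come from \cite{N}. Step (a) adapts the evolution equation for the gradient of a martingale in \cite{HN} and the induction over times in \cite{H0}. Cutoffs by the supremum of the distance are used in \cite{CW,WW}, and the entropy argument is that of \cite{CHL}. The comparison of $\E Y_T$ with $\nn P_Tf$ appears, for the quadratic form of $\Ric_Z$, in \cite{WW,CT}. Erasing normal components goes back to \cite{IW}, see also \cite{H1,AL}. Products of tangential projections, with a quadratic estimate like the one in Lemma \ref{L}, are studied in \cite{BL}.

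\

Section 2 proves Theorem \ref{T}. Section 3 settles the uncorrected statement, including those of its implications that are true.

\section{Proof}

Besides basic stochastic calculus, we use the following standard local facts on parabolic equations with Neumann condition, see \cite[Chapter IV]{LSU} and \cite[Chapters 3 and 5]{Lu}. They involve no curvature bound. Let $g$ be bounded and measurable, and let $u(t,\cdot)=P_tg$.
\begin{enumerate}
\item[(R1)] For $t>0$, $X_t$ has a positive continuous density, $\pp_tu=Lu$ and $Nu=0$. The field $\nn u$ has one time derivative and two space derivatives in every $L^k_{\rm loc}$, $k<\infty$, up to $\pp M$. If $g_n\to g$ boundedly and pointwise, then $\nn P_tg_n\to\nn P_tg$ pointwise.
\item[(R2)] If also $g\in C^1$, then $\nn u$ is locally bounded on $[0,\infty)\times M$, in terms of $\|g\|_\infty$ and local $C^1$ norms of $g$. Moreover $\nn u(t,\cdot)\to\nn g$ locally uniformly on $M\setminus\pp M$ as $t\downarrow0$.
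\end{enumerate}
By smooth approximation, (R1) is enough to apply It\^o's formula to $\nn u$. For $f\in C_0^\infty(M)$ with $Nf=0$ we have $Lf\in C^1_0(M)$, so by (R2)
\begin{equation}\label{Pt}
\nn P_tf=\nn f+\int_0^t\nn P_sLf\,\d s.
\end{equation}

If $\pp M\ne\emptyset$, fix a smooth function $\beta$ that is positive off $\pp M$ and equals the distance to $\pp M$ near $\pp M$. Put $\nu_t=U_t^{-1}\nn\beta(X_t)$, so that $\pi_t=I-\nu_t\nu_t^*$ for $t\in\T$. It\^o's formula and Skorokhod's lemma \cite[Chapter VI]{RY} give
\begin{equation}\label{Sk}
\begin{gathered}
\beta(X_t)=b_t+l_t,\qquad l_t=\max_{s\le t}b_s^-,\\
b_t:=\beta(x)+\sqrt2\int_0^t\<\nu_s,\d W_s\>+\int_0^tL\beta(X_s)\,\d s.
\end{gathered}
\end{equation}
Hence $l_t$, stopped on leaving a compact set, has all exponential moments. Also $l$, and with it $U$ and $\nu$, is locally H\"older continuous of order $2/5$. If $x\in\pp M$, then $l_t>0$ for all $t>0$, so $\T$ accumulates at $0$.

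\begin{lem}\label{L}
Almost surely $\Pi^n_{s,t}$ converges uniformly on $0\le s\le t\le T$, for every $T$. The limit is a contraction, and for $t>0$
\begin{equation}\label{cont}
\Pi_{s,t}\to\Pi_{0,t},\qquad\Pi_{0,s}\to\Pi_{0,0}\qquad\text{as }s\downarrow0.
\end{equation}
Let $u(t,y)$ satisfy $Nu=0$ and have the regularity in {\rm(R1)}, and put $V_t=U_t^{-1}\nn u(t,X_t)$. Then for any stopping time $\tau$ and $t\ge\tau$,
\begin{equation}\label{Ito}
\begin{split}
\d(\Pi_{\tau,t}V_t)=\Pi_{\tau,t}U_t^{-1}\Big\{&\sqrt2\,\Hess_u(U_t\d W_t)+\nn(\pp_t+L)u\,\d t\\
&+\Ric_Z\nn u\,\d t+\II\nn u\,\d l_t\Big\}.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Fix a path and let $\delta=2^{-n}$. Let $j_n$ be the number of dyadic intervals of length $\delta$ that meet $\T\cap[0,T]$. On each of them $\beta(X_t)\le C\delta^{2/5}$. The time spent by $\beta(X)$ in $[0,r]$ before $T+1$ is $O(r)$, by the occupation times formula and the local boundedness of semimartingale local times \cite[Chapter VI]{RY}. So $j_n\le C\delta^{-3/5}$.

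To pass from $\Pi^n_{s,t}$ to $\Pi^{n+1}_{s,t}$, one inserts at most $j_n$ factors $\pi_{r'}$. Each goes between consecutive old factors $\pi_r,\pi_{r''}$, or at the end, and $0<r'-r<\delta$. An insertion changes the product by at most
$$\|\pi_r(I-\pi_{r'})\pi_{r''}\|=|\pi_r\nu_{r'}|\,|\pi_{r''}\nu_{r'}|\le|\nu_r-\nu_{r'}|\,|\nu_{r'}-\nu_{r''}|\le C\delta^{2/5}(r''-r')^{2/5},$$
or by $C\delta^{2/5}$ if it is at the end. The intervals $(r',r'')$ are disjoint, so H\"older's inequality gives
$$\|\Pi^{n+1}_{s,t}-\Pi^n_{s,t}\|\le C\delta^{2/5}\big(1+j_n^{3/5}\big)\le C\delta^{1/25}.$$
This is summable in $n$, which proves uniform convergence. Each $\Pi^n$ satisfies \eqref{cont}, because $\pi$ is continuous on $\T$, and $\T$ either avoids $0$ or accumulates there. Hence $\Pi$ satisfies \eqref{cont}. For $t\in\T\cap[s,\infty)$, the last factor $\pi_r$ of $\Pi^n_{s,t}$ has $t-r<\delta$, so $|\Pi^n_{s,t}\nu_t|\le|\nu_t-\nu_r|\to0$. Thus $\Pi_{s,t}\nu_t=0$.

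The adapted step process $\Pi^n_{\tau,t}$ jumps only by right multiplication by $\pi_t$, and $\pi_tV_t=V_t$ on $\T$. So $\d(\Pi^n_{\tau,t}V_t)=\Pi^n_{\tau,t}\d V_t$, and in the limit $\d(\Pi_{\tau,t}V_t)=\Pi_{\tau,t}\d V_t$. By It\^o's formula,
$$\d V_t=U_t^{-1}\big\{\sqrt2\,\Hess_u(U_t\d W_t)+(\pp_t+{\rm tr}\nn^2+\nn_Z)\nn u\,\d t+\nn_N\nn u\,\d l_t\big\}.$$
Bochner's identity says that $({\rm tr}\nn^2+\nn_Z)\nn u=\nn Lu+\Ric_Z\nn u$. Differentiating $Nu=0$ along $\pp M$ shows that the tangential part of $\nn_N\nn u$ is $\II\nn u$. Its normal part is removed by $\Pi_{\tau,t}\nu_t=0$. This proves \eqref{Ito}.
\end{proof}

Let $F\in\F C_T^\infty$ and $t_0=0$. By the Markov property, $\E_{t_i}F=f_i(X_{t_1},\dots,X_{t_i})$ for bounded functions $f_i$. For $t\in[t_{i-1},t_i)$ we have $\E_tF=u_i(t,X_t)$, where
$$u_i(t,\cdot)=P_{t_i-t}\big[f_i(X_{t_1},\dots,X_{t_{i-1}},\cdot)\big].$$
Put $V_t=U_t^{-1}\nn u_i(t,X_t)$ on this interval, and $V_t=0$ for $t\ge t_m$. Then
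\begin{equation}\label{V}
\E_tF=\E F+\sqrt2\int_0^t\<V_s,\d W_s\>,\qquad\lim_{t\downarrow0}V_t=U_0^{-1}\nn_x\E F.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T}]
In steps (a) and (b) we show that (1) implies, for a.e.\ $t\in[0,T]$,
\begin{equation}\label{key}
\big|V_t-\E_t\dot D_tF\big|\le\E_t\int_t^T|\dot D_sF|\,\mu(\d s)\quad\text{a.s.}
\end{equation}
Step (c) deduces (2)--(5), and steps (d) and (e) prove the converse. The $q$-th roots of the right sides in (2) and (3) are $L^q$ norms for the probability measure $\P(\d\omega)\,\e^{-A_T}(\delta_0+\mu)(\d s)$, so they increase with $q$. We may therefore take $p=q=1$ when proving (2) and (3), and $q=2$ when using them.

\medskip
{\bf (a)} (1) $\Rightarrow$ \eqref{key} for compact $M$. By (R1), (R2) and backward induction, the $f_i$ are $C^1$ and $V$ is bounded. Almost surely $t_i\notin\T$, so (R2) and the chain rule give
$$V_{t_i-}=U_{t_i}^{-1}\nn_if_i(X_{t_1},\dots,X_{t_i})=V_{t_i}+\E_{t_i}\xi_i.$$
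Let $\tau\le T$ be a stopping time, and write $R(\d r)=U_r^{-1}(\Ric_Z\,\d r+\II\,\d l_r)U_r$. The process
$$\Pi_{\tau,t}V_t+\sum_{\tau<t_i\le t}\Pi_{\tau,t_i}\E_{t_i}\xi_i-\int_\tau^t\Pi_{\tau,r}R(\d r)V_r,\qquad\tau\le t\le T,$$
is continuous at the times $t_i$, and by \eqref{Ito} it is a local martingale between them. By (1) it is bounded by $C(1+A_T)$, so it is a martingale. Comparing its values at $\tau$ and $T$, and using (1) again, we get
\begin{equation}\label{back}
\big|V_\tau-\E_\tau\dot D_\tau F\big|\le\E_\tau\int_\tau^T|V_r|\,\d A_r.
\end{equation}
In particular $|V_\tau|\le\E_\tau\big[|\dot D_\tau F|+\int_\tau^T|V_r|\,\d A_r\big]$. As this holds at every stopping time, it can be integrated against $\mu$ under $\E_t$: change variables by the stopping times $\inf\{s\ge t:\e^{A_s}>c\}\wedge T$, $c>0$. With Fubini's theorem, this gives
$$\E_t\int_t^T|V_s|\,\e^{A_s}\d A_s\le\E_t\int_t^T|\dot D_sF|\,\mu(\d s)+\E_t\int_t^T|V_r|\,(\e^{A_r}-\e^{A_t})\,\d A_r.$$
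All terms are finite. Cancelling and using $\e^{A_t}\ge1$, we obtain $\E_t\int_t^T|V_r|\,\d A_r\le\E_t\int_t^T|\dot D_sF|\,\mu(\d s)$. Together with \eqref{back} for $\tau=t$, this is \eqref{key}.

\medskip
{\bf (b)} (1) $\Rightarrow$ \eqref{key} in general. By completeness there is a smooth proper function $\rho\ge1$ with $|\nn\rho|\le1$. Fix $\psi\in C_0^\infty((-1,1))$ with $0\le\psi\le1=\psi(0)$. Let $\theta$ be a small, positive, non-increasing, left-continuous step function on $[0,T]$. With $s_j=jT/k$, put
$$y_k=\Big(\sum_{j=1}^k\big[\theta(s_j)\rho(X_{s_j})\big]^k\Big)^{1/k},\qquad y=\lim_{k\to\infty}y_k=\sup_{t\le T}\theta(t)\rho(X_t).$$
On the positive orthant, the partial derivatives of the $\ell^k$ norm on $\R^k$ have sum at most $k^{1/k}\le2$. Hence $|\dot D_s\psi(y_k)|\le2\theta(s)|\psi'(y_k)|$.

Choose a compact smooth domain containing a neighbourhood in $M$ of $\{\rho\le1/\theta(T)\}$, by rounding the corners of a larger sublevel set. Condition (1) holds on this domain once $\sigma$ is suitably defined near the new part of the boundary. Its reflecting diffusion, driven by the same $W$, has the same event $\{y\le1\}$ as $X$ and agrees with $X$ on that event. Apply (a) on the domain to $F\psi(y_k)$, and let $k\to\infty$. These variables converge in $L^2$ to $F\psi(y)$. By It\^o's isometry, their integrands in \eqref{V} converge in $L^2(\d t\times\P)$ to the integrand $V^\theta$ of $F\psi(y)$. The product rule and dominated convergence give, for a.e.\ $t$,
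\begin{gather*}
\big|V^\theta_t-\E_t[\psi(y)\dot D_tF]\big|\le\E_t\int_t^T|\dot D_sF|\,\mu(\d s)+2\|f\|_\infty\|\psi'\|_\infty\,\E_te_\theta,\\
e_\theta:=\theta(0)+1_{\{y\le1\}}\int_0^T\theta\,\d\mu.
\end{gather*}
It remains to choose $\theta$ so that $\E e_\theta\to0$. Then $\psi(y)\to1$ by non-explosion, $V^\theta\to V$ in $L^2(\d t\times\P)$, and \eqref{key} follows.

If $\E\e^{A_T}<\infty$, constant $\theta$ will do. In general let $\delta=T_0/2$. For $t,r>0$,
$$c(t,r):=\E\Big[\e^{A_{t+\delta}};\ \max_{[0,t]}\rho(X)\le r\Big]<\infty.$$
Indeed, apply Cauchy--Schwarz to $\e^{A_t}\cdot\e^{A_{t+\delta}-A_t}$. On this event the first factor is square integrable by \eqref{Sk}. The second has mean square at most $C\,\E\e^{2A_{2\delta}}$, by the Markov property, because on $\{\rho\le r\}$ the density of $X_t$ is at most $C$ times that of $X_\delta$. Now take $\theta=\theta_0$ on $[0,\delta]$ and $\theta=\theta_j$ on $(j\delta,(j+1)\delta]$. Then
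$$\E e_\theta\le\theta_0\,\E\e^{A_\delta}+\sum_{1\le j<T/\delta}\theta_j\,c(j\delta,1/\theta_{j-1}),$$
which is as small as we wish if $\theta_0\ge\theta_1\ge\cdots$ are chosen small in turn.

\medskip
{\bf (c)} \eqref{key} $\Rightarrow$ (2)--(5). Take expectations in \eqref{key} and let $t\downarrow0$. By \eqref{cont}, \eqref{V} and Fatou's lemma,
$$\big|U_0^{-1}\nn_x\E F-\E\dot D_0F\big|\le\E\int_0^T|\dot D_sF|\,\mu(\d s).$$
This gives (3). For $F=f(X_T)$ it gives $|\nn P_Tf(x)-\E Y_T|\le\E[(\e^{A_T}-1)|\nn f|(X_T)]$, and both parts of (2) follow from the triangle inequality.

Let $G_t=|\dot D_tF|+\int_t^T|\dot D_sF|\,\mu(\d s)$. Then $|V_t|\le\E_tG_t$ by \eqref{key}, and $\E G_t^2\le\En_{t,T}(F,F)$ by Cauchy--Schwarz. So (5) follows from \eqref{V} and It\^o's isometry. Since $\dot D_sF^2=2F\dot D_sF$, the integrand $\tilde V$ of $H_t=\E_tF^2$ satisfies
$$|\tilde V_t|^2\le4\big(\E_t[|F|G_t]\big)^2\le4H_t\,\E_tG_t^2.$$
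For $c>0$, the drift of $(H_t+c)\log(H_t+c)$ is $|\tilde V_t|^2/(H_t+c)\le4\E_tG_t^2$. Integrating and letting $c\downarrow0$ proves (4).

\medskip
{\bf (d)} Call $(x,T)$ \emph{admissible} if $\E\e^{2A_T}<\infty$. We show that each of (2)--(5) implies, for admissible $(x,T)$ and $f\in C_0^\infty(M)$,
\begin{equation}\label{free}
|a-\nn P_Tf(x)|^2\le\E\Big[\e^{A_T}\Big(|a-Y_T|^2+(\e^{A_T}-1)|\nn f|^2(X_T)\Big)\Big]
\end{equation}
for every $a\in T_xM$, tangent to $\pp M$ if $x\in\pp M$.

The second inequality in (2) is \eqref{free} with $a=2\nn f(x)$. To free $a$, add to $f$ the function $n^{-1}g(n\,\cdot)$, written in coordinates centred at $x$, where $g\in C_0^\infty(\R^d)$ is chosen to make the gradient of the sum at $x$ equal to $a/2$. Let $n\to\infty$. Since $X_T\ne x$ a.s., (R1) and dominated convergence give \eqref{free}.

For admissible $(x,T)$, the inequalities (3)--(5) extend to smooth bounded $f$ with bounded gradient. To see this, multiply $f$ by $\prod_i\psi(\rho(x_i)/n)$ and use (R1) and dominated convergence. Applying (4) with $r=0$ to $1+cF$ and letting $c\to0$ gives (5). By \eqref{V}, (5) says that
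$$\int_0^t\E|V_s|^2\,\d s\le\int_0^t\En_{s,T}(F,F)\,\d s.$$
Divide by $t$ and let $t\downarrow0$. By Fatou's lemma, \eqref{cont} and \eqref{V}, we get (3) with $q=2$. Finally, apply (3) to $F=g(X_s)-f(X_T)$, where $g\in C_0^\infty(M)$, $Ng=0$ and $\nn g(x)=a$. As $s\downarrow0$, \eqref{Pt} and \eqref{cont} give
$$\nn_x\E F\to a-\nn P_Tf(x),\qquad U_0\dot D_0F\to a-Y_T.$$
Also $\mu([0,s])\to0$, and $|\dot D_rF|\le|\nn f|(X_T)$ for $r\ge s$. So \eqref{free} follows.

\medskip
{\bf (e)} \eqref{free} $\Rightarrow$ (1). Fix $x$ and identify $T_xM$ with $\R^d$ by $U_0$. Let $v,w$ be unit vectors at $x$, tangent to $\pp M$ if $x\in\pp M$. Choose $f\in C_0^\infty(M)$ with $Nf=0$ and $\nn f(x)=v$, and with $\Hess_f(x)=0$ if $x\notin\pp M$. Let $\tau$ be the exit time from a small neighbourhood of $x$, disjoint from $\pp M$ if $x\notin\pp M$. Put
$$(S,\kappa,\lambda_T)=\begin{cases}(\Ric_Z(x),\,K(x),\,T),&x\notin\pp M,\\ (\II(x),\,\sigma(x),\,l_{T\wedge\tau}),&x\in\pp M,\end{cases}\qquad h=\E\lambda_T.$$
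It suffices to prove $\<w,Sv\>\le\kappa$, since the bound on $\Ric_Z$ extends to $\pp M$ by continuity.

Let $T\downarrow0$. We have $\P(\tau\le T)=O(T^k)$ for every $k$. To see this, take a bump function $\chi$ in the neighbourhood with $\chi(x)=1$ and $N\chi=0$, and note that $\chi(X_t)-1$ is $O(t)$ plus a martingale with bracket $O(t)$. If $x\in\pp M$, then \eqref{Sk} shows that $l_{T\wedge\tau}$ is $\sqrt2$ times the maximum of a Brownian motion on $[0,T\wedge\tau]$, up to $O(T)$. So $h$ is of exact order $\sqrt T$, and $T=o(h)$. In both cases $\lambda_T=O(h)$ in every $L^k$.

Apply \eqref{Ito} with $u=f$, and replace the integrands of the finite variation terms by their limits at time $0$, using \eqref{cont}. With \eqref{Pt}, (R2) and the definition of $A_T$, we find
\begin{align*}
Y_T&=v+\mathcal M_T+T\,\nn Lf(x)+\lambda_TSv+o(h),\\
\nn P_Tf(x)&=v+T\,\nn Lf(x)+o(h),\\
A_T&=\kappa\lambda_T+o(h).
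\end{align*}
The errors are $o(h)$ in every $L^k$. On $\{\tau>T\}$ this follows from H\"older's inequality and bounded convergence. The event $\{\tau\le T\}$ is negligible, because $Y_T$ is bounded and the other random terms have bounded moments, by \eqref{DE} in the case of $A_T$. The martingale $\mathcal M$ satisfies
$$\E|\mathcal M_T|^2\le2\,\E\int_0^T|\Hess_f|^2(X_s)\,\d s=o(h).$$
Thus $\eta=Y_T-\nn P_Tf(x)$ is bounded and tends to $0$ a.s., with
$$\E\eta=hSv+o(h),\qquad\E|\eta|^2=o(h).$$

Now take $a=w+\nn P_Tf(x)$ in \eqref{free}, which is allowed since $NP_Tf=0$. The left side is $1$, and $a-Y_T=w-\eta$. Expanding the square and using $\e^{A_T}-1\le A_T\e^{A_T}$, we get
$$2\<w,\E\eta\>\le\E|\eta|^2+\E[A_T\zeta_T],\qquad\zeta_T:=\e^{A_T}|w-\eta|^2+\e^{2A_T}|\nn f|^2(X_T).$$
By \eqref{DE}, $\zeta_T\to2$ in $L^{1+\varepsilon/2}$, so $\E[A_T\zeta_T]=2\kappa h+o(h)$. Dividing by $2h$ gives $\<w,Sv\>\le\kappa$.
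\end{proof}

\section{Theorem \ref{T} without the corrections}

Write $(2')$--$(5')$ for the statements (2)--(5) with $\Pi$ replaced by $I$. These are the inequalities printed in \cite{WW}. The next result shows that each of them does imply the curvature condition of \cite{WW}, and that the reverse implication holds in no case beyond those covered by Theorem \ref{T}.

\begin{thm}
Assume \eqref{DE}, and let $p,q\in[1,2]$. Each of $(2')$--$(5')$ holds if and only if $\pp M=\emptyset$ and $\|\Ric_Z\|\le K$.
\end{thm}

\begin{proof}
When $\pp M=\emptyset$, this is Theorem \ref{T}. Suppose that one of $(2')$--$(5')$ holds and that there is a point $x\in\pp M$. Step (d) applies equally with $I$ in place of $\Pi$. It gives the corresponding form of \eqref{free} at all admissible pairs with interior starting point, for every vector $a$.

Start $X$ at $x$, choose $f\in C_0^\infty(M)$ with $\nn f(x)=N$, and let $0<s<T\le T_0$. Almost surely $X_s$ is interior and $(X_s,T-s)$ is admissible. Use \eqref{free} there with $a=\nn f(X_s)$. By the Markov property,
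\begin{align*}
\E\,|\nn f-\nn P_{T-s}f|^2(X_s)\le\E\Big[\e^{A_T}\Big(&\big|U_s^{-1}\nn f(X_s)-U_T^{-1}\nn f(X_T)\big|^2\\
&+(\e^{A_T}-1)|\nn f|^2(X_T)\Big)\Big].
\end{align*}
As $s\downarrow0$, the lower limit of the left side is at least $|N-\nn P_Tf(x)|^2$. This is at least $1$, since $NP_Tf=0$. By dominated convergence, the right side tends to $0$ as $s\downarrow0$ and then $T\downarrow0$. This is a contradiction.
\end{proof}

\end{document}
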